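\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{A Two-Sided Stable Limit of the Double Affine Hecke Algebra\\ and Cherednik Operators in Type $\mathfrak{gl}(b|a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a stable limit of the whole polynomial representation of the double affine Hecke algebra of $GL_n$, with the inverses of both families of generators included. It acts on almost symmetric Laurent functions and depends on a parameter $u$ which takes the place of $t^n$. For generic $u$ we find weight bases of non-symmetric Macdonald--Laurent functions. We then prove that, for multiplicatively independent $q$ and $t$, the representation is reducible exactly when $u=q^at^b$ with integers $a\geq1$ and $b\geq0$. In that case it has a unique simple quotient, which supplies Cherednik operators for the deformed Macdonald--Ruijsenaars system of type $\mathfrak{gl}(b|a)$.
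\end{abstract}

\section{Introduction}

The Macdonald difference operator has a deformation attached to the Lie superalgebra $\mathfrak{gl}(b|a)$. It acts on functions of $w_1,\ldots,w_b$ and $y_1,\ldots,y_a$, and up to additive and multiplicative constants it is
\begin{equation}\label{SV}
\begin{split}
\mathcal M={}&(1-t)\sum_{i}\prod_{l\neq i}\frac{w_i-tw_l}{w_i-w_l}\prod_j\frac{w_i-qy_j}{w_i-y_j}\,\tau_{q,w_i}\\
&+(1-q)\sum_j\prod_i\frac{y_j-tw_i}{y_j-w_i}\prod_{l\neq j}\frac{y_j-qy_l}{y_j-y_l}\,\tau_{t,y_j},
\end{split}
\end{equation}
where $\tau_{c,v}$ rescales the variable $v$ by $c$. Sergeev and Veselov \cite{SV1} showed that $\mathcal M$ is the restriction of the Macdonald operator in infinitely many variables to the locus
\begin{equation}\label{locus}
p_r=\sum_iw_i^r+\frac{1-q^r}{1-t^r}\sum_jy_j^r .
\end{equation}

When $a=0$, this operator is the symmetric part of a non-symmetric theory: it is a multiple of the sum of the Cherednik operators $Y_i$ of the double affine Hecke algebra \cite{Ch}. For $a>0$, Feigin and Silantyev \cite{FS} obtained $\mathcal M$ from quotients of finite rank polynomial representations. Those quotients exist only when $q$ and $t$ satisfy a multiplicative relation. For independent $q$ and $t$ one is led to infinite rank.

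Infinite rank versions of the polynomial representation were built by Knop \cite{Kn} and by Ion and Wu \cite{IW1}, who related them to the double Dyck path algebra of Carlsson and Mellit \cite{CM}. Weight bases were found by Bechtloff Weising \cite{BW} and by Ion and Wu \cite{IW2}, and the theory enters the nonsymmetric shuffle theorem \cite{BHMPS}. Each of these limits is one-sided. It retains either the positive or the negative powers of the generators, so it does not see Laurent polynomials.

Laurent polynomials have been treated with at most one non-symmetric variable. Sergeev and Veselov made the rank a formal parameter to define Jack--Laurent symmetric functions and a Dunkl operator at infinity \cite{SV2,SV3}. Symmetric Macdonald analogues appear in \cite{CE,AKMM}. In the polynomial case, a single Cherednik operator at infinity appears in \cite{NS}.

This leaves a structural question, which as far as we know is not recorded as a named conjecture. Does the full double affine Hecke algebra have a stable-limit representation, and when is that representation simple? Theorem~\ref{action} constructs it, and our main result, Theorem~\ref{main}, gives the exact criterion for simplicity. The representation degenerates precisely at the parameters belonging to $\mathfrak{gl}(b|a)$ with $a\geq1$. Its simple quotient is then a non-symmetric theory whose symmetric part is \eqref{SV}. We do not determine the submodules of the maximal submodule.

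We proceed as follows. We first write the Cherednik operators as differences of two constant terms, in which the rank enters only through $t^n$, and replace $t^n$ by $u$. The commutator of $X_1$ and $Y_1$ then produces the partial symmetrizers inside the algebra, and partial symmetrization gives the weight bases. It also forces every submodule to be an ideal. The zeros of such an ideal turn out to be rational functions, and the set of zeros is closed under a move performed at a pole. Hall's marriage theorem identifies the rational functions for which these moves fail to generate a dense set.

\section{Definitions and Notation}

\subsection{Double Affine Hecke Algebras}

Let $R=\Q[q^{\pm1},t^{\pm1}]$ and $\N=\{0,1,2,\ldots\}$. The next algebra is that of Ion and Wu \cite{IW1} with the $X_i$ and $Y_i$ inverted.

\begin{defn}\label{algebra}
The \textbf{\textit{two-sided stable-limit algebra}} $\cH_\infty$ is generated over $R[u^{\pm1}]$ by $T_i,X_i^{\pm1},Y_i^{\pm1}$ for $i\geq1$, subject to:
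\begin{itemize}
\item $(T_i-1)(T_i+t)=0$ and the braid relations of type $A$;
\item $X_iX_j=X_jX_i$ and $Y_iY_j=Y_jY_i$;
\item $T_iX_{i+1}T_i=tX_i$ and $T_iY_iT_i=tY_{i+1}$, while $T_i$ commutes with $X_j,Y_j$ for $j\neq i,i+1$;
\item $Y_1T_1X_1=X_2Y_1T_1$.
\end{itemize}
\end{defn}

\begin{defn}
On $\cP_n=R[x_1^{\pm1},\ldots,x_n^{\pm1}]$ let $X_i$ be multiplication by $x_i$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\begin{equation}\label{T}
T_i=\frac{(1-t)x_i}{x_i-x_{i+1}}+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i,
\qquad \sigma_nf=f(x_2,\ldots,x_n,qx_1).
\end{equation}
The \textbf{\textit{Cherednik operators}} are
$Y_i^{(n)}=t^{n+1-i}\,T_{i-1}\cdots T_1\sigma_nT_{n-1}^{-1}\cdots T_i^{-1}$.
\end{defn}

We use the following classical facts, stated in this normalization.

\begin{thm}[\cite{Ch}]\label{classical}
These operators satisfy all relations of Definition~\ref{algebra} that make sense in rank $n$, and $\sum_iY_i^{(n)}$ commutes with every $T_j$. For $\gamma\in\Z^n$ the non-symmetric Macdonald polynomial $E_\gamma$, defined over $\Q(q,t)$, has these properties:
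\begin{itemize}
\item its exponents lie in the convex hull of the permutations of $\gamma$;
\item $Y_i^{(n)}E_\gamma=q^{\gamma_i}t^{r_\gamma(i)}E_\gamma$, where
$r_\gamma(i)=\#\{j<i:\gamma_j>\gamma_i\}+\#\{j\geq i:\gamma_j\geq\gamma_i\}$;
\item $E_\gamma(1,t,\ldots,t^{n-1})\neq0$.
\end{itemize}
\end{thm}

\subsection{Almost Symmetric Laurent Functions}

\begin{defn}
Let $p_r$, for $r\in\Z\setminus\{0\}$, be independent variables, and set
$$\cP(k)=R[u^{\pm1}][x_1^{\pm1},\ldots,x_k^{\pm1}][p_r:r\neq0].$$
The ring of \textbf{\textit{almost symmetric Laurent functions}} is $\cP=\bigcup_k\cP(k)$. The homomorphism $\pi_n:\cP(n)\to\cP_n$ fixes the $x_i$ and sends $u\mapsto t^n$ and $p_r\mapsto x_1^r+\cdots+x_n^r$.
\end{defn}

The \textbf{\textit{size}} of a monomial $x^\mu p_{r_1}p_{r_2}\cdots$ is $\sum|\mu_i|+\sum|r_j|$. Write $\cP(k)_d$ for the span of the monomials in $\cP(k)$ of size at most $d$. We display $f\in\cP(k)$ as $f(x_1,\ldots,x_k;p)$, and $p[c]$ stands for the substitution $p_r\mapsto p_r+(q^r-1)c^r$. The \textbf{\textit{shift}} is the ring endomorphism
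$$\sigma f=f(x_2,x_3,\ldots;p[x_1]).$$

\begin{lem}\label{separate}
For $n\geq k+2d$, the images under $\pi_n$ of $x_1,\ldots,x_k,p_{\pm1},\ldots,p_{\pm d}$ are algebraically independent over any field of characteristic zero. If $f\in\cP$ satisfies $\pi_nf=0$ for infinitely many $n$, then $f=0$.
\end{lem}

\begin{proof}
The Jacobian of the $2d$ power sums in $x_{k+1},\ldots,x_{k+2d}$ is $\det(rx_i^{r-1})\neq0$. This gives the first claim. It follows that each coefficient of $f$ is a Laurent polynomial in $u$ with infinitely many roots $t^n$.
\end{proof}

\begin{defn}
A sequence of $R$-linear operators $B^{(n)}$ on $\cP_n$ is \textbf{\textit{stable}} if for each $f\in\cP$ there is $Bf\in\cP$ with $B^{(n)}\pi_nf=\pi_nBf$ for all large $n$. We call $B$ its \textbf{\textit{limit}}.
\end{defn}

By Lemma~\ref{separate}, the limit is unique and $R[u^{\pm1}]$-linear. Sums and products of stable sequences are stable, and identities between them pass to the limit.

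\section{Two-Sided Limits of the Cherednik Operators}

\subsection{A Constant Term Formula}

For $k\geq0$ define two series with coefficients in $\cP(k)$:
\begin{align*}
G_k^\infty(z)&=\exp\sum_{r\geq1}\frac{1-t^r}{r}\Big(p_r-\sum_{i\leq k}x_i^r\Big)z^{-r},\\
G_k^0(z)&=ut^{-k}\exp\sum_{r\geq1}\frac{1-t^{-r}}{r}\Big(p_{-r}-\sum_{i\leq k}x_i^{-r}\Big)z^{r}.
\end{align*}
Put $\phi_i=x_i/(z-x_i)$ and $g_i=1+(1-t)\phi_i=(z-tx_i)/(z-x_i)$. Then $\pi_n$ takes the two series to the expansions of $g_{k+1}\cdots g_n$ at $z=\infty$ and $z=0$.

For a rational function $F(z)$ with expansions $F^\infty$ and $F^0$ at these points, set
$$\langle F\rangle_k=[z^0]\,F^\infty G_k^\infty-[z^0]\,F^0G_k^0 .$$
If some specialization turns $G_k^\infty$ and $G_k^0$ into expansions of one rational function $G_k$, then by the residue theorem it turns $\langle F\rangle_k$ into
\begin{equation}\label{res}
\sum_{c\neq0,\infty}\operatorname*{Res}_{z=c}F(z)G_k(z)\frac{dz}{z}.
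\end{equation}

\begin{defn}
For $k\geq1$ define $S_k:\cP(k)\to\cP(k-1)$ and $A_k:\cP(k)\to\cP(k)$ by
$$S_kf=\big\langle f(x_1,\ldots,x_{k-1},z;p)\big\rangle_{k-1},\qquad
A_kf=\Big\langle\frac{qx_1}{z-qx_1}\,f(x_2,\ldots,x_k,z;p[x_1])\Big\rangle_k .$$
\end{defn}

In rank $n$ write $U_k=\sum_{j=k}^nt^{n-j}T_{j-1}\cdots T_k$, where the product for $j=k$ is empty.

\begin{lem}\label{strings}
In rank $n$ we have
\begin{itemize}
\item[(a)] $t^{n-k}T_{n-1}^{-1}\cdots T_k^{-1}\phi_k=g_k\cdots g_{n-1}\phi_n$;
\item[(b)] $T_k\cdots T_{n-1}\phi_n=\phi_k\prod_{i>k}\frac{tz-x_i}{z-x_i}$;
\item[(c)] $(1-t)U_k\phi_k=g_k\cdots g_n-1$.
\end{itemize}
Consequently, for $f\in\cP(k)$ and $n\geq k$,
\begin{equation}\label{lift}
\pi_nA_kf=t^{n-k}\sigma_nT_{n-1}^{-1}\cdots T_k^{-1}\pi_nf,\qquad \pi_nS_kf=(1-t)U_k\pi_nf .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{T} and $tT_i^{-1}=T_i-1+t$ we obtain
$$tT_i^{-1}\phi_i=g_i\phi_{i+1},\qquad T_i\phi_{i+1}=\phi_i\,\frac{tz-x_{i+1}}{z-x_{i+1}}.$$
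Indeed, in each identity both sides vanish at $z=\infty$ and have equal residues at $x_i$ and $x_{i+1}$. Iteration gives (a) and (b).

Part (c) is clear for $k=n$. For $k<n$ we have $U_k=t^{n-k}+U_{k+1}T_k$ and $T_k\phi_k=g_k\phi_{k+1}+g_k-1$. Descending induction gives
$$(1-t)U_k\phi_k=t^{n-k}(g_k-1)+g_k(g_{k+1}\cdots g_n-1)+(1-t^{n-k})(g_k-1)=g_k\cdots g_n-1 .$$

Now write $f=\sum_mf_mx_k^m$ with $f_m\in\cP(k-1)$. Each $\pi_nf_m$ commutes with $T_k,\ldots,T_{n-1}$, and
$x_k^m=[z^0]z^m\phi_k^\infty-[z^0]z^m\phi_k^0$.
Thus \eqref{lift} follows from (a) and (c).
\end{proof}

\begin{thm}\label{action}
The sequences $T_i$, $X_i^{\pm1}$ and $(Y_i^{(n)})^{\pm1}$ are stable, and their limits define an action of $\cH_\infty$ on $\cP$. For $k\geq1$,
\begin{equation}\label{Y}
Y_1=t^kA_kT_{k-1}^{-1}\cdots T_1^{-1}\qquad\text{on }\cP(k).
\end{equation}
The operators $Y_1,\ldots,Y_k$ preserve each $\cP(k)_d$.
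\end{thm}

\begin{proof}
The limit of $X_i$ is multiplication by $x_i$. The limit of $T_i$ is given by \eqref{T}, with the $p_r$ treated as scalars. Equation \eqref{lift} gives the stability of $Y_1^{(n)}$ and formula \eqref{Y}.

Next, $(Y_1^{(n)})^{-1}=t^{-n}T_1\cdots T_{n-1}\sigma_n^{-1}$. For $f\in\cP(k)$ we can write $\sigma_n^{-1}\pi_nf=\sum_m(\pi_nf_m)x_n^m$, with $f_m\in\cP(k-1)$ independent of $n$. By Lemma~\ref{strings}(b), $T_k\cdots T_{n-1}x_n^m$ is the image under $\pi_n$ of
$$[z^0]\frac{ut^{-k}z^m\phi_k^\infty}{G_k^\infty(tz)}-[z^0]\frac{ut^{-k}z^m\phi_k^0}{G_k^0(tz)}\in\cP(k).$$
So the inverse is stable. The remaining $Y_i^{\pm1}$ are products of these operators and the $T_j^{\pm1}$, and the relations pass to the limit.

Finally, $T_i$ takes $x^\mu$ to a combination of monomials whose exponents lie between $\mu$ and $s_i\mu$, so it does not increase size. The coefficients of $z^{\pm r}$ in our series have size at most $r$. Hence $A_k$ and $S_k$ do not increase size either.
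\end{proof}

\begin{remark}
On the subring generated by the $x_i$ and the $p_r$ with $r>0$, formula \eqref{Y} is polynomial in $u$. Setting $u=0$ there recovers the $t$-adic limit operator of \cite{IW1}.
\end{remark}

\subsubsection*{Example}
The first values of $Y_1$ are:
\begin{itemize}
\item $Y_1(1)=u$ and $Y_1(x_1)=qt\,x_1$;
\item $Y_1(p_r)=u\big(p_r+(q^r-1)x_1^r\big)$;
\item $Y_1(x_1^{-1})=u\big(q^{-1}x_1^{-1}+(1-t^{-1})(p_{-1}-x_1^{-1})\big)$.
\end{itemize}

\subsection{The Symmetrizers Belong to the Algebra}

The $S_k$ are Laurent versions of the lowering operators of \cite{CM,IW1}. Once inverses are available, they come from $\cH_\infty$ itself. The commutator used below is the loop around the puncture in the braid picture of the double affine Hecke algebra, as in \cite{MS}.

\begin{lem}\label{inner}
Put $J_1=q^{-1}t^{-1}u\,Y_1^{-1}X_1^{-1}Y_1X_1$ and $J_{k+1}=T_k^{-1}J_kT_k^{-1}$. Then
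$$S_k=J_k-ut^{1-k}\quad\text{on }\cP(k),\qquad
\sigma=u^{-1}t^{k-1}T_1^{-1}\cdots T_{k-1}^{-1}Y_k\quad\text{on }\cP(k-1).$$
\end{lem}

\begin{proof}
We work in rank $n$. The relations $T_i^{-1}X_i=t^{-1}X_{i+1}T_i$ and $\sigma_nX_n=qX_1\sigma_n$ give
$$Y_1X_1=qt^{1-n}X_1Y_1\,T_1\cdots T_{n-1}T_{n-1}\cdots T_1 .$$
Hence $J_k=T_k\cdots T_{n-1}T_{n-1}\cdots T_k$. The quadratic and braid relations turn this into
$$J_k=t^{n-k}+(1-t)\sum_{j=k+1}^nt^{n-j}\,T_{j-1}\cdots T_{k+1}T_kT_{k+1}\cdots T_{j-1}.$$
On polynomials fixed by $T_{k+1},\ldots,T_{n-1}$ this equals $t^{n-k+1}+(1-t)U_k$, so \eqref{lift} gives the first identity. The second follows from the definition of $Y_k^{(n)}$, since $T_k,\ldots,T_{n-1}$ fix $\pi_n\cP(k-1)$.
\end{proof}

\section{$Y$ Weight Bases of $\cP(k)$}

Suppose $f\in\cP_n$ is symmetric in $x_{k+1},\ldots,x_n$. For $j>k$ we then have
$Y_j^{(n)}f=t^{k+1-j}T_{j-1}\cdots T_{k+1}Y_{k+1}^{(n)}f$.
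It follows from \eqref{lift} that $(1-t)\sum_jY_j^{(n)}$ is stable. Its limit, the \textbf{\textit{Macdonald operator}}, is
\begin{equation}\label{D}
D=(1-t)(Y_1+\cdots+Y_k)+u^{-1}t^{k+1}S_{k+1}Y_{k+1}\qquad\text{on }\cP(k).
\end{equation}
It commutes with the $Y_i$ and preserves $\cP(k)_d$.

Our bases are indexed by triples $(\mu|\lambda,\nu)$ with $\mu\in\Z^k$ and $\lambda,\nu$ partitions. Given such a triple and a large $n$, let $\gamma=(\mu,\lambda,-\nu,0,\ldots,0)\in\Z^n$. For $i\leq k$ put
$$\alpha_i=\begin{cases}q^{\mu_i}t^{r_\gamma(i)}&\text{if }\mu_i>0,\\ u\,q^{\mu_i}t^{r_\gamma(i)-n}&\text{if }\mu_i\leq0.\end{cases}$$
Let $\gamma^+$ and $\gamma^-$ be the partitions formed by the positive entries of $\gamma$ and of $-\gamma$, and put
$$\alpha_0=t(1-u)+(1-t)\sum_{i\geq1}\Big((q^{\gamma^+_i}-1)t^i+u(q^{-\gamma^-_i}-1)t^{1-i}\Big).$$
None of these depends on $n$. Together they determine the triple, because $\alpha_0$ determines $\gamma^\pm$ and $\alpha_i$ determines $\mu_i$.

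The proof below uses partial symmetrization, as in \cite{La} and in the one-sided limit \cite{BW,IW2}.

\begin{thm}\label{basis}
Over $\Q(q,t,u)$, the space $\cP(k)$ has a basis $E_{(\mu|\lambda,\nu)}$ on which $D,Y_1,\ldots,Y_k$ act by $\alpha_0,\alpha_1,\ldots,\alpha_k$. Each basis vector is unique up to a scalar. For large $n$ it specializes to a nonzero multiple of the Hecke symmetrization of $E_\gamma$ in $x_{k+1},\ldots,x_n$.
\end{thm}

\begin{proof}
Fix $d$ and let $n\geq k+2d$. Let $V_n$ be the $\Q(q,t)$-space of Laurent polynomials of size at most $d$ that are symmetric in $x_{k+1},\ldots,x_n$. Both the orbit sums in $V_n$ and the monomials in $\cP(k)_d$ are indexed by the triples with $\sum|\mu_i|+|\lambda|+|\nu|\leq d$. By Lemma~\ref{separate}, $\pi_n$ therefore takes those monomials to a basis of $V_n$.

Let $\epsilon=\sum_vt^{-\ell(v)}T_v$, summed over the permutations $v$ of $k+1,\ldots,n$. By Theorem~\ref{classical}, $\epsilon E_\gamma$ lies in $V_n$ and satisfies the stated eigenvalue equations at $u=t^n$. It is nonzero, because \eqref{T} shows that the $T_i$ do not change values at $(1,t,\ldots,t^{n-1})$.

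Choose $c_i\in\Q$ so that the elements $\alpha_0+\sum c_i\alpha_i$ attached to our finitely many triples are distinct. They stay distinct at $u=t^n$ for large $n$. So they are the roots of the characteristic polynomial of $D+\sum c_iY_i$ on $\cP(k)_d$ for infinitely many values of $u$, and hence identically in $u$.

This operator thus has simple spectrum, and $D,Y_1,\ldots,Y_k$ preserve its eigenlines. For large $n$ each eigenline specializes to the line through $\epsilon E_\gamma$, which identifies the separate eigenvalues. Letting $d$ grow completes the proof.
\end{proof}

We call these vectors \textbf{\textit{non-symmetric Macdonald--Laurent functions}}. Up to scalars, some small cases are:
\begin{itemize}
\item $E_{(-1|\emptyset,\emptyset)}=x_1^{-1}+\frac{q(1-t)}{q-t}(p_{-1}-x_1^{-1})$, with $\alpha_1=uq^{-1}$;
\item $E_{(0|1,\emptyset)}=p_1+\frac{u(1-q)}{qt-u}x_1$, with $\alpha_1=u$;
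\item $E_{(\emptyset|1,1)}=p_1p_{-1}+\frac{t(1-q)(1-u)}{(1-t)(qt-u)}$.
\end{itemize}

\section{Submodules of $\cP$}

From now on $\K$ is a field of characteristic zero, and we specialize $q,t,u$ to nonzero elements of $\K$. We assume that $q^it^j\neq1$ unless $i=j=0$, and we keep the notation $\cP$ and $\cP(k)$.

Fix an algebraically closed field $L$ of infinite transcendence degree over $\K$. A \textbf{\textit{point}} of one of our rings is a $\K$-algebra homomorphism to $L$. The rings are countably generated, so every proper ideal vanishes at some point.

A point $\rho$ of $\cP(0)$ turns $G_0^\infty,G_0^0$ into series $G_\rho^\infty,G_\rho^0$, and these series determine $\rho$. Call $\rho$ \textbf{\textit{rational}} if they are the expansions of a single rational function $G_\rho$. In that case $G_\rho(\infty)=1$ and $G_\rho(0)=u$.

For $c\in L^*$ let $\rho[c]$ be the point $p_r\mapsto\rho(p_r)+(q^r-1)c^r$. Passing from $\rho$ to $\rho[c]$ multiplies both series by
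\begin{equation}\label{move}
\frac{(z-c)(z-qtc)}{(z-qc)(z-tc)} .
\end{equation}
This is the familiar operation of adding a box to a partition. Parameters of the form $q^at^b$ occur in the same way in the resonance and pit conditions for quantum toroidal $\mathfrak{gl}_1$ \cite{FJMM,BFM}.

\subsection{The Zero Set of a Submodule}

Throughout this subsection $N$ is a nonzero submodule of $\cP$. We write $N_0=N\cap\cP(0)$, and $V$ denotes the set of points of $\cP(0)$ at which $N_0$ vanishes.

\begin{lem}\label{ideal}
The submodule $N$ is a $\sigma$-stable ideal, and $N_0\neq0$. Let $\rho\in V$. If $\rho$ is not rational, then $\rho[c]\in V$ for every $c\in L^*$. If $\rho$ is rational, then $\rho[c]\in V$ for every pole $c$ of $G_\rho$.
\end{lem}

\begin{proof}
By Lemma~\ref{inner}, $N$ is stable under $\sigma$, and $S_k$ maps $N\cap\cP(k)$ into $N$. For $f\in N\cap\cP(k)$ we get
$f\langle z^m\rangle_k=S_{k+1}(x_{k+1}^mf)\in N$.
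Up to sign, the $\langle z^m\rangle_k$ with $m\neq0$ are the nonconstant coefficients of $G_k^\infty$ and $G_k^0$. Together with $x_1^{\pm1},\ldots,x_k^{\pm1}$ they generate $\cP(k)$. Hence $N$ is an ideal.

We will use the following observation twice. Suppose $FG^\infty=FG^0$, where $F\neq0$ is a Laurent polynomial and $G^\infty,G^0$ are power series in $z^{-1}$ and $z$ respectively. Then both sides are one Laurent polynomial $H$, so $G^\infty$ and $G^0$ are the expansions of $H/F$.

Let $0\neq f\in N\cap\cP(k)$ with $k\geq1$. If $S_k(x_k^mf)=0$ for all $m\in\Z$, the observation makes $G_{k-1}^0$ rational over the fraction field of $\cP(k-1)$. This is impossible, since its coefficients generate a field of infinite transcendence degree over $\K$. So $N\cap\cP(k-1)\neq0$, and by induction $N_0\neq0$.

Finally, let $f\in N_0$ and $\rho\in V$, and put $F(z)=\rho[z](f)$. All the elements $S_1(x_1^m\sigma f)$ lie in $N_0$, so $FG_\rho^\infty=FG_\rho^0$. Either $F=0$, or $\rho$ is rational and $F$ vanishes at every pole of $G_\rho$.
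\end{proof}

For a finitely supported $h:L^*\to\N$, let $\rho[h]$ be obtained from $\rho$ by applying each $[c]$ exactly $h(c)$ times. For a partition $\lambda$, let $h_{c,\lambda}$ be the indicator function of $\{cq^{j-1}t^{i-1}:1\leq j\leq\lambda_i\}$.

\begin{lem}\label{dense}
There is an integer $m$ with the following property. For every point $\rho$ of $\cP(0)$ and every $c\in L^*$, some partition $\lambda$ inside the $m\times m$ square has $\rho[h_{c,\lambda}]\notin V$.
\end{lem}

\begin{proof}
Choose a nonzero $f\in N_0$ of size at most $d$, with $d\geq1$. For $\lambda$ with at most $2d$ rows,
$$\rho[h_{c,\lambda}](p_r)=C_r+\sum_{i=1}^{2d}v_i^r,\qquad v_i=ct^{i-1}q^{\lambda_i},$$
where $C_r$ does not depend on $\lambda$. By Lemma~\ref{separate}, $f$ becomes a nonzero Laurent polynomial in the $v_i$, with all exponents in $[-d,d]$. It cannot vanish on a product of sets of size $2d+1$. Let the $\lambda_i$ range over disjoint intervals of that size, arranged in decreasing order. Then $m=2d(2d+1)$ suffices.
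\end{proof}

Write $c\preceq c'$ if $c'/c\in q^\N t^\N$. This is a partial order on $L^*$ with finite intervals. For rational $\rho$, let $e_\rho(c)$ be the order of the pole of $G_\rho$ at $c$, taken negative at a zero. By \eqref{move},
$$e_{\rho[h]}=e_\rho-\Delta h,\qquad \Delta h(c)=h(c)-h(c/q)-h(c/t)+h(c/qt).$$

\begin{lem}\label{legal}
Suppose $\rho\in V$ is rational and $e_{\rho[h]}\geq0$ on the support of $h$. Then $\rho[h]\in V$.
\end{lem}

\begin{proof}
Perform the moves in an order extending $\preceq$. A move at $c'$ changes $e$ only at places $\succeq c'$. So when we reach $c$, the order of the pole there is $e_{\rho[h]}(c)+h(c)\geq h(c)$. Each of the $h(c)$ moves is therefore made at a pole, and Lemma~\ref{ideal} applies.
\end{proof}

When $u=q^at^b$ with $a,b\in\N$, let $\rho(w,y)$ be the point given by \eqref{locus} for all $r\neq0$, where $w\in(L^*)^b$ and $y\in(L^*)^a$. It is rational, with
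\begin{equation}\label{G}
G_{\rho(w,y)}=\prod_{i=1}^b\frac{z-tw_i}{z-w_i}\prod_{j=1}^a\frac{z-qy_j}{z-y_j}.
\end{equation}

\begin{thm}\label{zeros}
If $N\neq\cP$, then $u=q^at^b$ for some $a,b\in\N$, and $V$ is the set of all the points $\rho(w,y)$.
\end{thm}

\begin{proof}
As $1\notin N$, the set $V$ is not empty. Let $\rho\in V$. If $\rho$ were not rational, then no $\rho[h]$ would be rational, and Lemma~\ref{ideal} would put them all in $V$. This contradicts Lemma~\ref{dense}. So $\rho$ is rational, and $G_\rho$ has equally many poles and zeros, counted with multiplicity.

We claim that the poles can be matched bijectively with the zeros so that each pole is $\preceq$ its partner. Suppose not. By Hall's theorem, some collection $\mathcal A$ of poles has fewer than $|\mathcal A|$ zeros in the up-set $\mathcal U$ that it generates. Take $\mathcal A$ minimal and pick $c\in\mathcal A$. By minimality and Hall's theorem, the other members $c_i$ of $\mathcal A$ can be matched with zeros $z_i\succeq c_i$. These exhaust the zeros in $\mathcal U$. Writing $\delta_c$ for the indicator function of $c$, we obtain
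$$e_\rho\geq\delta_c+\sum_i(\delta_{c_i}-\delta_{z_i})\qquad\text{on }\mathcal U .$$

Take $m$ as in Lemma~\ref{dense}, and let $\mathcal B=\{c':c'\preceq cq^mt^m\}$. Define
$$h=\mathbf 1_{\mathcal B}\sum_i\big(\mathbf 1_{\succeq c_i}-\mathbf 1_{\succeq z_i}\big).$$
This function is nonnegative, and its support is a finite subset of $\mathcal U\cap\mathcal B$. Since $\mathcal B$ is a down-set, $\Delta h=\sum_i(\delta_{c_i}-\delta_{z_i})$ on $\mathcal B$. Thus $\rho'=\rho[h]$ satisfies $e_{\rho'}\geq\delta_c$ on $\mathcal U\cap\mathcal B$, and Lemma~\ref{legal} gives $\rho'\in V$.

Now let $\lambda$ lie inside the $m\times m$ square. The support of $h_{c,\lambda}$ lies in $\mathcal U\cap\mathcal B$, and $\Delta h_{c,\lambda}=\delta_c$ on that support. Lemma~\ref{legal} gives $\rho'[h_{c,\lambda}]\in V$ for every such $\lambda$. This contradicts Lemma~\ref{dense} and proves the claim.

A matched pair contributes a factor $(z-q^it^jc)/(z-c)$ to $G_\rho$. By telescoping, this is a product of $i$ factors $(z-qy)/(z-y)$ and $j$ factors $(z-tw)/(z-w)$. So $G_\rho$ has the form \eqref{G}. Evaluating at $z=0$ gives $u=q^at^b$, which determines $a$ and $b$, and $\rho=\rho(w,y)$.

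It remains to show that all points of this form lie in $V$. Number the $w_i$ so that $w_l\in tq^\Z w_i$ implies $l>i$. Number the $y_j$ so that $y_l\in qt^\Z y_j$ implies $l>j$. Let $h$ be the sum of the indicator functions of the strings
$$\{q^sw_i:0\leq s<m_i\},\qquad\{t^sy_j:0\leq s<n_j\}.$$
Then $\rho[h]=\rho\big((q^{m_i}w_i),(t^{n_j}y_j)\big)$. The zeros of its rational function are among the elements $tq^{m_i}w_i$ and $qt^{n_j}y_j$.

Suppose all the $m_i$, $n_j$, $m_i-m_{i+1}$ and $n_j-n_{j+1}$ are large. By our numbering, none of these elements then lies in the support of $h$, so $\rho[h]\in V$. The tuples obtained in this way are Zariski dense in $(L^*)^{a+b}$. Hence $N_0$ vanishes at every point $\rho(w,y)$.
\end{proof}

\subsection{Constructing the Simple Quotient}

We write points of $\cP$ as $(x_1,x_2,\ldots;\rho)$. The sequences below are of the same kind as the chains which index weight bases of calibrated representations of the double Dyck path algebra \cite{GGS}.

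\begin{defn}
Let $u=q^at^b$ with $a\geq1$ and $b\geq0$. A point $(x_1,x_2,\ldots;\rho(w,y))$ is \textbf{\textit{admissible}} if the $w_i,y_j$ are algebraically independent over $\K$, and each $x_k$ is either a previously unused $w_i$ or the first unused term of a string $y_j,ty_j,t^2y_j,\ldots$. Let $M_{b|a}$ be the ideal of elements of $\cP$ that vanish at all admissible points.
\end{defn}

Since $a\geq1$, every finite sequence obeying this rule extends to an infinite one. At an admissible point, $G_k^\infty$ and $G_k^0$ are the expansions of
$$G_k=\prod_{w_i\notin\{x_1,\ldots,x_k\}}\frac{z-tw_i}{z-w_i}\ \prod_j\frac{z-qy_j}{z-t^{m_j}y_j},$$
where $m_j$ counts the terms of the $j$th string among $x_1,\ldots,x_k$. The poles of $G_k$ are simple, and they are exactly the allowed values of $x_{k+1}$.

\begin{lem}\label{sub}
The ideal $M_{b|a}$ is a nonzero proper submodule of $\cP$.
\end{lem}

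\begin{proof}
It is proper because admissible points exist. It is nonzero because any $a+b+1$ of the functions \eqref{locus} are algebraically dependent.

At an admissible point we have $x_i\neq x_{i+1}$. Exchanging these two coordinates gives another admissible point unless $x_{i+1}=tx_i$, and in that case the coefficient of $s_i$ in \eqref{T} vanishes. So the $T_i^{\pm1}$ preserve $M_{b|a}$.

Let $f\in M_{b|a}\cap\cP(k)$ with $k\geq1$. By \eqref{res}, the value of $A_kf$ at an admissible point is a linear combination of the values
$$f(x_2,\ldots,x_k,c;\rho[x_1]),$$
where $c$ runs over the poles of $G_k/(z-qx_1)$. All these poles are simple. There are two cases.
\begin{itemize}
\item If $x_1=w_i$, then $\rho[x_1]$ is obtained by replacing $w_i$ with $qw_i$. The extra pole $qx_1$ is this new, unused coordinate.
\item If $x_1=y_j$, then $\rho[x_1]$ is obtained by replacing $y_j$ with $ty_j$. The extra pole is cancelled by the zero $qy_j$ of $G_k$.
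\end{itemize}
In both cases $(x_2,\ldots,x_k,c)$ begins an admissible sequence for $\rho[x_1]$. Thus $A_kf\in M_{b|a}$, and by \eqref{Y} the operator $Y_1$ preserves $M_{b|a}$.

Finally, $Y_1$ is injective on the finite-dimensional space $M_{b|a}\cap\cP(k)_d$, so $Y_1^{-1}$ preserves that space too. The operators $T_i^{\pm1}$, $X_i^{\pm1}$ and $Y_1^{\pm1}$ generate $\cH_\infty$.
\end{proof}

We can now decide simplicity for every value of $u$.

\begin{thm}[Main Theorem]\label{main}
Let $q,t,u$ be nonzero elements of a field of characteristic zero, with $q$ and $t$ multiplicatively independent. The $\cH_\infty$-module $\cP$ is reducible if and only if $u=q^at^b$ for integers $a\geq1$ and $b\geq0$.

In that case $M_{b|a}$ contains every proper submodule, so $\cP/M_{b|a}$ is the unique simple quotient. The image of $\cP(0)$ in this quotient is the algebra generated by the functions \eqref{locus} for $r\neq0$. The Macdonald operator $D$ acts on this image as $t\mathcal M$, with $\mathcal M$ as in \eqref{SV}.
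\end{thm}

\begin{proof}
Lemma~\ref{sub} gives reducibility at the stated parameters. Conversely, let $N$ be a nonzero proper submodule. By Theorem~\ref{zeros}, $u=q^at^b$ with $a,b\in\N$.

Suppose first that $a=0$, and take a zero $(x_1,x_2,\ldots;\rho)$ of the ideal $N$. Put $\rho_k=\rho[x_1]\cdots[x_k]$. Since $N$ is $\sigma$-stable, each $(x_{k+1},x_{k+2},\ldots;\rho_k)$ is also a zero of $N$. By Theorem~\ref{zeros}, $\rho_k$ is given by the power sums of a multiset $W_k$ of size $b$. Comparing power sums gives an equality of multisets
$$W_k\cup\{x_k\}=W_{k-1}\cup\{qx_k\}.$$
Thus $x_k\in W_{k-1}$, and $W_k$ arises by multiplying that element by $q$. This is already absurd if $b=0$. Otherwise some $w\in W_0$ is multiplied infinitely often, so all of $w,qw,q^2w,\ldots$ occur among the $x_k$.

On the other hand, \eqref{T} shows that exchanging $x_i$ and $x_{i+1}$ gives another zero of $N$ unless $x_{i+1}=tx_i$. Move $x_k$ to the left by such exchanges. If it reaches the first position, then it lies in $W_0$ by the previous paragraph. If not, then $x_k=tx_i$ for some $i<k$. By induction, every $x_k$ lies in $t^\N W_0$. This set cannot contain all the $q^mw$, because $q$ and $t$ are multiplicatively independent. Hence $a\geq1$.

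We next show by induction on $k$ that $N\cap\cP(k)\subseteq M_{b|a}$. The case $k=0$ is Theorem~\ref{zeros}. Let $f\in N\cap\cP(k)$ with $k\geq1$. Each $S_k(x_k^mf)$ lies in $N\cap\cP(k-1)$ and so vanishes at admissible points. By \eqref{res}, at any such point
$$\sum_c c^{m-1}\Big(\operatorname*{Res}_{z=c}G_{k-1}\Big)f(x_1,\ldots,x_{k-1},c;\rho)=0\qquad\text{for all }m\in\Z,$$
where $c$ runs over the poles of $G_{k-1}$. The poles are distinct and the residues are nonzero. By the Vandermonde determinant, every value of $f$ in this sum vanishes. As $x_k$ is one of the poles, $f\in M_{b|a}$.

Finally, $M_{b|a}\cap\cP(0)$ is the kernel of the substitution \eqref{locus}. By \eqref{D} and Lemma~\ref{inner}, we have $D=tS_1\sigma$ on $\cP(0)$. Therefore, at $\rho=\rho(w,y)$,
$$\rho(Df)=t\sum_c\Big(\operatorname*{Res}_{z=c}G_\rho\,\frac{dz}{z}\Big)\,\rho[c](f).$$
Here $c$ runs over the $w_i$ and the $y_j$, and $[c]$ acts as $\tau_{q,w_i}$ or $\tau_{t,y_j}$ respectively. By \eqref{G}, the residues are the coefficients in \eqref{SV}.
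\end{proof}

\end{document}
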